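\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\sL{{\cal L}} \def\sG{{\cal G}} \def\sJ{{\cal J}}
\def\R{{\mathbb R}} \def\E{{\mathbb E}} \def\P{{\mathbb P}}
\def\eps{\varepsilon} \def\n{{\bf n}} \def\erf{{\rm erf}}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Exact Dirichlet Heat Kernel Asymptotics for L\'evy Processes with Gaussian Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Dirichlet heat kernel of a L\'evy process with Gaussian and jump components in every $C^{1,{\rm Dini}}$ open set, up to a factor that tends to $1$ as $t\to0$, uniformly up to the boundary. The formula is the sum of a Gaussian kernel, with an image correction and a renormalized covariance, and an explicit one-jump term. It applies to $\Delta+\Delta^{\alpha/2}$, to a large class of subordinate Brownian motions, and to non-symmetric processes. In bounded sets it gives upper and lower bounds for all $t>0$ that are constant multiples of one and the same function, with no loss in the exponent. The Gaussian part of the formula is proved for an arbitrary L\'evy measure. We also find the exact order by which the Varopoulos factorization fails, and the near-diagonal asymptotics of the Green function.
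\end{abstract}

\noindent{\bf AMS Mathematics Subject Classification}: Primary 60J35, 60G51, 35K08; Secondary 60F10, 47G20

\medskip\noindent
{\bf Keywords and phrases}: L\'evy process, Dirichlet heat kernel, uniform asymptotics, survival probability, Green function, Dini condition

\section{Introduction}

Let $X$ be a Markov process on $\R^d$ with generator $\sL$, and let $D$ be an open set. The transition density $p_D(t,x,y)$ of $X$ killed when it leaves $D$ is the Dirichlet heat kernel of $\sL$ in $D$. It determines Green functions, exit distributions and eigenfunctions, but it can be computed only in a few special sets. One therefore looks for an explicit function that is comparable to $p_D$ up to the boundary.

For the Laplacian in bounded $C^{1,1}$ domains, upper and lower bounds are due to Davies \cite{Da} and Zhang \cite{Zh}. They contain factors $e^{-c|x-y|^2/t}$ with two different constants $c$, so their ratio is unbounded. Bounds with bounded ratio are known only in special cases, such as balls \cite{MS} and a class of convex sets \cite{Se}. There is a real obstruction in general. If the segment from $x$ to $y$ leaves $D$, the exponent is governed by the inner distance, and diffraction along the boundary contributes a further factor whose logarithm is of order $t^{-1/3}$; see \cite{Hs,IK}.

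For purely discontinuous processes, two-sided estimates in $C^{1,1}$ open sets were obtained in \cite{CKS1} for the fractional Laplacian and in \cite{BGR} for a large class of unimodal L\'evy processes. Processes with both a Gaussian and a jump component were studied in the whole space in \cite{CK,SV}. Their Dirichlet heat kernels were estimated by Chen, Kim and Song, first for $\Delta+\Delta^{\alpha/2}$ \cite{CKS2} and then for subordinate Brownian motions \cite{CKS3}. Bae and Kim \cite{BK} enlarged the class of subordinators, and Wang treated subordinate diffusions in $C^{1,\alpha}$ open sets \cite{W1} and isotropic processes in Lipschitz open sets \cite{W2}. In these works the Gaussian terms of the two bounds have different constants in the exponent, or are evaluated at differently dilated points. Already for $\Delta+\Delta^{\alpha/2}$, the two bounds differ by a power of $t$ when $|x-y|^2$ is a small multiple of $t\log(1/t)$. Thus they do not give the order of magnitude of $p_D$ in the region where diffusion and jumps compete.

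In this paper we close this gap, and we identify the leading term of $p_D$ itself. The obstruction met for the Laplacian disappears in the presence of jumps: a single jump becomes more likely than a diffusive crossing before the curvature of $\partial D$ can be felt.

Throughout, $d\ge1$ and $X$ is a L\'evy process with generator
\begin{equation}\label{e:gen}
\sL f(x)=\Delta f(x)+b\cdot\nabla f(x)+\int\big(f(x+z)-f(x)-z\cdot\nabla f(x){\bf 1}_{|z|\le1}\big)\,\nu(dz),
\end{equation}
where $b\in\R^d$ and $\nu$ is a L\'evy measure. Every L\'evy process with a non-degenerate Gaussian part has this form after a linear change of variables. We do not assume symmetry. Our main theorem uses the following conditions, in which $R\in(0,\infty]$.
\begin{description}
\item{\bf (J1)} $\nu(dz)=J(z)dz$ and $J(z)\asymp j(|z|)$, where $j$ is non-increasing and $0<j(r)\le Cj(2r)$ for $0<r<R$.
\item{\bf (J2)} $\sup\{|J(z+h)/J(z)-1|:\ 0<|z|<R,\ |h|\le\theta|z|\}\to0$ as $\theta\to0$.
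\end{description}
Both hold with $R=\infty$ if $J(z)=k(z/|z|)|z|^{-d-\alpha}$, where $0<\alpha<2$ and $k$ is positive and continuous. They hold with every $R<\infty$ for all the subordinate Brownian motions of \cite{CKS3}. Indeed, (J1) is recorded in \cite[Section 2]{CKS3}. The function $u\mapsto j(\sqrt u)$ is then convex, so (J1) gives $|j'(r)|\le Cj(r)/r$ on bounded intervals, and (J2) follows.

Let $\omega$ be a concave increasing function with $\omega(0)=0$ and $\int_0^1\omega(r)\,dr/r<\infty$. We call $D$ a $C^{1,{\rm Dini}}$ open set if, for some such $\omega$ and some $R_0>0$, the following holds at every $z\in\partial D$. In orthonormal coordinates centered at $z$, the set $D\cap B(z,R_0)$ is the part of the ball above the graph of a function $\varphi$ with $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $|\nabla\varphi(u)-\nabla\varphi(v)|\le\omega(|u-v|)$. For $d=1$ this means that $D$ is a union of intervals whose lengths and mutual distances are bounded below. The set $D$ may be unbounded or disconnected. For the Laplacian, this is the classical setting for linear boundary decay \cite{Wi}.

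Write $\delta(x)={\rm dist}(x,D^c)$ and
$$
S_t(x)=1\wedge\frac{\delta(x)}{\sqrt t},\qquad \Phi(u)=1-e^{-u},\qquad \erf(u)=\frac2{\sqrt\pi}\int_0^ue^{-v^2}dv .
$$
Let $\gamma_t$ be the density of the centered normal law with covariance $tA_t$, where
$$
A_t=2I+\int_{|z|\le\sqrt t}zz^{T}\,\nu(dz).
$$
Define
\begin{align*}
\sG(t,x,y)&=\Phi\Big(\frac{\delta(x)\delta(y)}t\Big)\,\gamma_t(y-x),\\
\sJ(t,x,y)&={\bf 1}_{|x-y|>\sqrt t}\;J(y-x)\int_0^t\erf\Big(\frac{\delta(x)}{2\sqrt s}\Big)\,\erf\Big(\frac{\delta(y)}{2\sqrt{t-s}}\Big)\,ds .
\end{align*}
We allow $D=\R^d$, in which case all boundary factors equal $1$. Here is our main result.

\begin{thm}\label{t:main}
Suppose that {\rm (J1)} holds and that $D$ is a $C^{1,{\rm Dini}}$ open set.
\begin{description}
\item{\rm (i)} If {\rm (J2)} holds, then
$$
\lim_{t\to0}\ \sup_{x,y\in D,\ |x-y|<R}\ \left|\frac{p_D(t,x,y)}{\sG(t,x,y)+\sJ(t,x,y)}-1\right|=0 .
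$$
\item{\rm (ii)} Without {\rm (J2)}, there is $t_0>0$ such that for $t\le t_0$ and $x,y\in D$ with $|x-y|<R$,
\begin{equation}\label{e:two}
p_D(t,x,y)\asymp\Big(1\wedge\frac{\delta(x)\delta(y)}t\Big)\gamma_t(y-x)+S_t(x)S_t(y)\,t\,j\big(|x-y|\vee\sqrt t\big).
\end{equation}
\item{\rm (iii)} If ${\rm diam}(D)<R$, then for every $T>0$ the estimate \eqref{e:two} holds on $(0,T]\times D\times D$, and $p_D(t,x,y)\asymp e^{-\lambda_1t}\delta(x)\delta(y)$ on $[T,\infty)\times D\times D$. Here $-\lambda_1<0$ is the principal eigenvalue of $\sL$ in $D$.
\end{description}
\end{thm}

No bound on the free heat kernel is assumed, in contrast with the explicit upper estimates of \cite{CKS3}. If $j(r)\le Cr^{-d-\alpha}$ near $0$ for some $\alpha<2$, then $\gamma_t$ may be replaced by the heat kernel of $\Delta$. In general it may not, even in \eqref{e:two}; see Remark \ref{r:cov}. For example, let $\sL=\Delta+\Delta^{\alpha/2}$, with $J(z)=c_{d,\alpha}|z|^{-d-\alpha}$. Then, uniformly on all of $D\times D$,
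\begin{align*}
p_D(t,x,y)\sim{}&\big(1-e^{-\delta(x)\delta(y)/t}\big)\frac{e^{-|x-y|^2/4t}}{(4\pi t)^{d/2}}\\
&+\frac{c_{d,\alpha}{\bf 1}_{|x-y|>\sqrt t}}{|x-y|^{d+\alpha}}\int_0^t\erf\Big(\frac{\delta(x)}{2\sqrt s}\Big)\erf\Big(\frac{\delta(y)}{2\sqrt{t-s}}\Big)ds ,
\end{align*}
and the two terms exchange dominance at $|x-y|^2\sim2(2-\alpha)\,t\log(1/t)$.

The Gaussian part of the formula needs no assumption on the jumps. For an arbitrary $\nu$ put
\begin{equation}\label{e:eps}
\eps(t)=\sqrt t+\int_{|z|\le1}|z|^2\Big(\frac{|z|}{\sqrt t}\wedge\frac{\sqrt t}{|z|}\Big)\nu(dz).
\end{equation}
By dominated convergence, $\eps(t)\to0$ as $t\to0$. Let $\tau_D$ be the first exit time of $X$ from $D$.

\begin{thm}\label{t:gen}
Let $\nu$ be any L\'evy measure, let $D$ be a $C^{1,{\rm Dini}}$ open set and let $0<c_*<4$. As $t\to0$,
$$
p_D(t,x,y)=(1+o(1))\,\sG(t,x,y)
$$
uniformly in $x,y\in D$ with $|x-y|^2\le c_*\,t\log(1/\eps(t))$. Moreover, $\P_x(\tau_D>t)=(1+o(1))\,\erf(\delta(x)/(2\sqrt t))$ uniformly in $x\in D$.
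\end{thm}

The two terms in \eqref{e:two} carry different boundary factors. Consequently the Varopoulos factorization of $p_D$ into two survival probabilities and the free kernel $p(t,x,y)$ is false unless the arguments are dilated. We can say exactly by how much it fails.

\begin{cor}\label{c:fac}
Suppose that {\rm (J1)} holds and that $D\ne\R^d$ is a non-empty $C^{1,{\rm Dini}}$ open set. For small $t$, the ratio
$$
\frac{p_D(t,x,y)}{S_t(x)S_t(y)\,p(t,x,y)},\qquad x,y\in D,\ |x-y|<R,
$$
is bounded below by a positive constant, and its supremum is comparable to $\sqrt{\log(1/\eps(t))}$.
\end{cor}

Integration in time gives the Green function $G_D(x,y)=\int_0^\infty p_D(t,x,y)dt$ near the diagonal. With $r=|x-y|$, let
$$
g_D(x,y)=\begin{cases}\dfrac{\Gamma(d/2-1)}{4\pi^{d/2}}\Big(r^{2-d}-\big(r^2+4\delta(x)\delta(y)\big)^{1-d/2}\Big),&d\ge3,\\[3mm]
\dfrac1{4\pi}\log\Big(1+\dfrac{4\delta(x)\delta(y)}{r^2}\Big),&d=2.\end{cases}
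$$

\begin{cor}\label{c:green}
Suppose that $d\ge2$, that {\rm (J1)} and {\rm (J2)} hold, and that $D$ is a $C^{1,{\rm Dini}}$ open set with ${\rm diam}(D)<R$. Then $G_D(x,y)/g_D(x,y)\to1$ as $|x-y|\to0$, uniformly in $x,y\in D$.
\end{cor}

Several ideas behind the proof are classical. That a probability is asymptotically the sum of a Gaussian term and a one-jump term goes back, for random walks on the line, to Nagaev \cite{Na} and Rozovskii \cite{Ro}; truncated variances appear in the latter work. See \cite{DJ} for walks conditioned to stay positive, and \cite{Le} for small-time asymptotics of jump densities at fixed points. We separate the large jumps by Meyer's construction \cite{Me}, used for heat kernels in \cite{BGK}. Our barriers are of the usual Hopf type (compare \cite{CKSV,Wi}), and Lemma \ref{l:llt} uses Cram\'er's method. The main point is to keep a relative error $o(1)$ at the boundary throughout the range of moderate deviations. The Gaussian term matters only for $|x-y|\le C\sqrt{tL}$, where $L=\log(1/\eps(t))\le\log(1/t)$. On this scale $\partial D$ is flat up to an error $\sqrt{tL}\,\omega(\sqrt{tL})$, while the boundary layer has width $\sqrt{t/L}$. The Dini condition makes the first quantity negligible compared with the second. No boundary Harnack principle is used.

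We write $f\asymp g$ if $f/g$ is bounded between two positive constants, and $u^+=u\vee0$. The constants $c,C$ may change from line to line. They may depend on $X$, $D$ and the fixed parameters $a,K,N$ introduced below, but not on time or space variables. The symbol $o(1)$ denotes a quantity that tends to $0$ as $t\to0$, uniformly in all other variables in the stated range. We will often use
\begin{equation}\label{e:Phi}
\theta\wedge1\le\frac{\Phi(\theta u)}{\Phi(u)}\le\theta\vee1,\qquad
c\,S_t(x)S_t(y)\le\Phi\Big(\frac{\delta(x)\delta(y)}t\Big)\le\Big(1+\frac{|x-y|}{\sqrt t}\Big)S_t(x)S_t(y).
\end{equation}

\section{Estimates for the process without large jumps}

In this section and the next, $\nu$ is arbitrary. Fix $a\in(0,1/6]$. Let $t$ be small and put
$$
\eps=\eps(t),\qquad L=\log(1/\eps),\qquad\rho=\eps^a\sqrt t .
$$
Let $Y$ be obtained from $X$ by deleting the jumps of size larger than $\rho$. Its generator is
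$$
\sL_\rho f(x)=\Delta f(x)+b_\rho\cdot\nabla f(x)+\int_{|z|\le\rho}\big(f(x+z)-f(x)-z\cdot\nabla f(x)\big)\nu(dz),
$$
where $b_\rho=b-\int_{\rho<|z|\le1}z\,\nu(dz)$. Put $\mu=\nu(|z|>\rho)$, and let $A=2I+\int_{|z|\le\rho}zz^T\nu(dz)$ be the covariance of $Y_1$. Note that $A\to2I$ as $t\to 0$. For $\rho<|z|\le1$ the integrand in \eqref{e:eps} is at least $\eps^{3a}t$ and at least $\eps^{2a}\sqrt t|z|$. It is at least $\eps^a|z|^2$ if also $|z|\le\sqrt t$. Hence
\begin{equation}\label{e:small}
t\mu\le C\eps^{1-3a},\qquad\sqrt t\,|b_\rho|\le C\eps^{1-2a},\qquad\|A_t-A\|\le\eps^{1-a}.
\end{equation}
Let $Y^*_s=\sup_{r\le s}|Y_r-Y_0|$. The exponential martingale inequality, applied to each coordinate, gives
\begin{equation}\label{e:tail}
\P(Y_s^*>u)\le C\exp\Big(-c_0\Big(\frac{u^2}s\wedge\frac u\rho\Big)\Big),\qquad s\le t,\ u>0,
\end{equation}
with $c_0$ depending only on $d$.

Let $\bar q(s,\cdot)\le(4\pi s)^{-d/2}$ be the density of $Y_s-Y_0$. Let $\tau$ be the exit time of $Y$ from $D$, and let $q(s,x,y)$ be the density of the killed process. We take the continuous version on $D\times D$ and extend it by zero. A hat refers to the dual process, whose increments are those of $-Y$; thus $\widehat q(s,y,x)=q(s,x,y)$. Since $-X$ is again of the form \eqref{e:gen}, with the same $\eps(t)$, every estimate below also holds for the dual process.

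Let $z_0\in\partial D$, let $\n$ be the inner normal at $z_0$, and put $f(v)=\n\cdot(v-z_0)$. For small $r$ we have, in the ball $B(z_0,r)$,
\begin{equation}\label{e:flat}
\{f>r\omega(r)\}\subset D\subset\{f>-r\omega(r)\},\qquad|\delta-f^+|\le Cr\omega(r).
\end{equation}
The inclusions follow from $|\varphi(u)|\le|u|\omega(|u|)$. The last inequality follows from the inclusions in $B(z_0,3r)$. If $z_0$ is a boundary point nearest to $x\in D$, then $x=z_0+\delta(x)\n$.

To construct barriers, take $z_0=0$. Let $\chi\ge0$ be smooth, supported in $(1,2)$, with integral $1$, and put
$$
g(v)=2\int s|v|\,\omega(s|v|)\chi(s)\,ds,\qquad\varrho_\pm(v)=\n\cdot v\pm g(v).
$$
Then $2|v|\omega(|v|)\le g(v)\le8|v|\omega(|v|)$. After the substitution $s\mapsto s/|v|$ one sees that $g$ is smooth off the origin, with $|\nabla g|\le C\omega(|v|)$ and $|\nabla^2g|\le C\omega(|v|)/|v|$. So in $B(0,3\sqrt t)$ we have $1/2\le|\nabla\varrho_\pm|\le2$ and $\{\varrho_->0\}\subset D\subset\{\varrho_+>0\}$.

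\begin{lemma}\label{l:bar}
There is a continuous function $w\ge0$ on $(0,\infty)$ with $\int_0^{6\sqrt t}w=o(1)$ and the following property. For $\beta\ge0$ let
$$
F_\pm(u)=\int_0^u\exp\Big(\mp4\int_0^s(w+\beta)\Big)ds,\qquad h_\pm=F_\pm(\varrho_\pm^+).
$$
Then $\pm\sL_\rho h_\pm(v)\le-\beta F_\pm'(\varrho_\pm(v))$ whenever $|v|<2\sqrt t$ and $\varrho_\pm(v)>0$.
\end{lemma}

\pf Let $\varrho$ be either of $\varrho_\pm$ and let $u=\varrho(v)>0$, so that $|v|\ge u/2$. On $B(v,u/4)\cap B(0,3\sqrt t)$ we have $\varrho>0$ and $|\nabla^2\varrho|\le C\omega(u)/u$, because $\omega(r)/r$ is non-increasing. For jumps with $|z|\le u/4$ we use Taylor's formula, and for the others the Lipschitz bound. This gives
$$
|\sL_\rho(\varrho^+)(v)|\le w(u):=C\Big(\frac{\omega(u)}u+|b_\rho|+\int_{|z|\le\rho}|z|\Big(1\wedge\frac{|z|^2}{u^2}\Big)\nu(dz)\Big).
$$
By \eqref{e:small} and the Dini condition,
$$
\int_0^{6\sqrt t}w\le C\Big(\int_0^{6\sqrt t}\frac{\omega(u)}udu+\sqrt t|b_\rho|+\int_{|z|\le\rho}|z|^2\nu(dz)\Big)=o(1).
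$$
The function $F_+$ is concave, so it lies below its tangent at $u$. Therefore
$$
\sL_\rho h_+(v)\le F_+'(u)\sL_\rho(\varrho_+^+)(v)+F_+''(u)|\nabla\varrho_+(v)|^2\le F_+'(u)\big(w(u)-(w(u)+\beta)\big).
$$
For the convex function $F_-$ the inequalities are reversed. \qed

The functions $h_\pm$ are continuous, and they are $C^2$ where $\varrho_\pm>0$. We may thus apply Dynkin's formula on relatively compact subsets of $\{\varrho_\pm>0\}\cap B(0,2\sqrt t)$ and pass to the limit by quasi-left continuity.

\begin{lemma}\label{l:surv}
For $0<s\le t$, $x\in D$ and $u>0$, we have $\P_x(\tau>s)\le CS_s(x)$ and
$$
\P_x\big(|Y_r-x|>\sqrt s+\rho+u\text{ for some }r\le s\text{ with }r<\tau\big)\le CS_s(x)\,\P(Y_s^*>u).
$$
\end{lemma}

\pf Let $\sigma$ be the exit time from $B(x,\sqrt s)$. Since $|Y_\sigma-x|\le\sqrt s+\rho$, by the strong Markov property it suffices to prove $\P_x(\sigma\wedge s<\tau)\le CS_s(x)$. We may assume $\delta(x)\le\sqrt s$ and place the origin at a nearest boundary point.

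Apply Lemma \ref{l:bar} with $\beta=s^{-1/2}$. On $D\cap B(x,\sqrt s)$ we have $\varrho_+\le4\sqrt s$, and so $\sL_\rho h_+\le-c/\sqrt s$. As $h_+\ge0$ and $h_+(x)\le2\delta(x)$, we get $\E_x[\sigma\wedge\tau]\le C\delta(x)\sqrt s$. Hence $\P_x(\sigma\wedge\tau>s)\le CS_s(x)$.

Next let $\psi\ge0$ be smooth, with $\psi(0)=0$ and $\psi=1$ outside the unit ball. By \eqref{e:small}, $|\sL_\rho[\psi((\cdot-x)/\sqrt s)]|\le C/s$. Dynkin's formula gives $\P_x(\sigma<\tau)\le Cs^{-1}\E_x[\sigma\wedge\tau]\le CS_s(x)$. \qed

Combining Lemma \ref{l:surv} with \eqref{e:tail}, we find $c_1>0$, depending only on $d$, such that
\begin{equation}\label{e:ktail}
\P_x\big(\tau>s,\ |Y_s-x|\ge\lambda\sqrt t\big)\le CS_s(x)\exp\big(-c_1\lambda(\lambda\wedge\eps^{-a})\big),\qquad s\le t,\ \lambda\ge0 .
\end{equation}
By the semigroup property and duality, we also have
\begin{equation}\label{e:sup}
q(s,x,y)\le Cs^{-d/2}\big(S_s(x)\wedge S_s(y)\big),\qquad s\le t .
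\end{equation}

\section{Estimate in the Gaussian region}

In this section we find the asymptotics of $q$. We first compare $Y$ with a Gaussian process in a half-space, allowing an error $\zeta$ in the position of the boundary. We then remove this error by running the process for a short time $\ell^2$ at each end. The scales are
$$
r_t=\sqrt{tL},\qquad\zeta=r_t\omega(r_t)+L\eps^{a/4}\sqrt t,\qquad\Lambda=\Big(\frac t{r_t\zeta}\Big)^{1/3},\qquad\ell=\Lambda\zeta .
$$
The Dini condition implies $\frac12\omega(r)\log(1/r)\le\int_r^{\sqrt r}\omega(s)\,ds/s\to0$ as $r\to0$. Since $L\le\log(1/t)$, it follows that $L\omega(r_t)\to0$. Therefore
\begin{equation}\label{e:scales}
\Lambda\to\infty,\qquad\rho\le\zeta=\frac\ell\Lambda,\qquad\frac{\ell r_t}t=\frac1{\Lambda^2},\qquad\frac{r_t}\ell=\Lambda^2L,\qquad\frac t{\ell^2}\le\frac1\eps .
\end{equation}
Let $\bar\gamma_s$ be the centered normal density with covariance $sA$. Let $k$ be an even integer between $\eps^{-a/2}$ and $2\eps^{-a/2}$. Below, $K\ge1$ and $N\ge1$ are arbitrary fixed numbers.

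\begin{lemma}\label{l:llt}
If $t/(Kk)\le s\le t/k$ and $|v|\le L\sqrt s$, then $\bar q(s,v)=(1+k^{-1}o(1))\,\bar\gamma_s(v)$.
\end{lemma}

\pf For $\xi\in{\mathbb C}^d$ write $\E_0e^{\xi\cdot Y_s}=e^{s\phi(\xi)}$, where $\phi(\xi)=\frac12\xi\cdot A\xi+e(\xi)$. If $\rho|{\rm Re}\,\xi|\le1$, then $|e(\xi)|\le|b_\rho||\xi|+C\rho|\xi|^3$. Let $\theta=(sA)^{-1}v$. Then $|\theta|\le L/\sqrt s\le1/\rho$, and Fourier inversion gives
\begin{align*}
\bar q(s,v)&=(2\pi)^{-d}\int_{\R^d}e^{-(\theta+i\eta)\cdot v+s\phi(\theta+i\eta)}\,d\eta\\
&=(2\pi)^{-d}e^{-\theta\cdot v/2}\int_{\R^d}e^{-s\eta\cdot A\eta/2+s\,e(\theta+i\eta)}\,d\eta .
\end{align*}
With $e$ replaced by $0$, the right side is $\bar\gamma_s(v)$. For $|\eta|\le L/\sqrt s$ we have, by \eqref{e:small},
$$
s|e(\theta+i\eta)|\le C\big(L\sqrt s|b_\rho|+L^3\rho/\sqrt s\big)\le CL^3\eps^{3a/4}=k^{-1}o(1).
$$
Also ${\rm Re}\,\phi(\theta+i\eta)\le\phi(\theta)-|\eta|^2$ for all $\eta$. So the range $|\eta|>L/\sqrt s$ contributes at most $Ce^{-L^2/2}\bar\gamma_s(v)$ to either integral. \qed

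\begin{lemma}\label{l:bulk}
There is $C$ such that, for $t/K\le u\le t$ and $z,w\in D$ with $|z-w|\le Kr_t$,
\begin{align*}
q(u,z,w)&\le(1+o(1))\,\bar\gamma_u(w-z)\,\Phi\Big(\frac{(\delta(z)+C\zeta)(\delta(w)+C\zeta)}u\Big)+C\eps^Nt^{-d/2},\\
q(u,z,w)&\ge(1-o(1))\,\bar\gamma_u(w-z)\,\Phi\Big(\frac{(\delta(z)-C\zeta)^+(\delta(w)-C\zeta)^+}u\Big)-C\eps^Nt^{-d/2}.
\end{align*}
\end{lemma}

\pf Let $Q$ be the law of the bridge of $Y$ from $z$ to $w$ in time $u$ (see \cite{FPY}), multiplied by $\bar q(u,w-z)$. Then $q(u,z,w)$ is the $Q$-measure of the paths that stay in $D$. Let $Q^0$ be the corresponding measure for the centered Brownian motion with covariance $A$.

Divide $[0,u]$ into $k$ intervals of length $s=u/k$, and put $h=L\sqrt s\le\zeta$. Let $K'\ge2K$. Call a path {\it regular} if it stays in $B(z,K'r_t)$ and its oscillation on each of the $k$ intervals is at most $h$. An event determined by the path on $[0,u/2]$ has $Q$-measure at most $(2\pi u)^{-d/2}$ times its $\P_z$-probability. By time reversal, the same holds on $[u/2,u]$ with the dual process started at $w$. So by \eqref{e:tail} the irregular paths have $Q$-measure at most
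$$
Ct^{-d/2}\big(ke^{-cL^2}+e^{-c_0K'^2L/16}\big)\le C\eps^Nt^{-d/2},
$$
once $K'$ is fixed large enough. The same is true for $Q^0$. In the rest of the proof, $\lesssim$ denotes an inequality up to a factor $1+o(1)$ and an additive error $C\eps^Nt^{-d/2}$.

Let $z_0'=z,z_1',\dots,z_k'=w$ be the positions at the division points. Let $E$ be the event that all $z_i'$ lie in $B(z,K'r_t)$ and all $|z_i'-z_{i-1}'|\le h$. Regular paths belong to $E$. The density of $(z'_1,\dots,z'_{k-1})$ under $Q$ is $\prod_i\bar q(s,z_i'-z_{i-1}')$. By Lemma \ref{l:llt}, on $E$ it equals $1+o(1)$ times the density under $Q^0$.

If $\delta(z)>2K'r_t$, regular paths stay in $D$, and hence $q(u,z,w)\lesssim\bar\gamma_u(w-z)\lesssim q(u,z,w)$. In this case both factors $\Phi$ equal $1-o(1)$, and we are done.

Otherwise take $f$ as in \eqref{e:flat}, at a boundary point nearest to $z$. In $B(z,K'r_t)$ we have $\{f>c'\zeta\}\subset D\subset\{f>-c'\zeta\}$ and $|\delta-f^+|\le c'\zeta$, for some constant $c'$. Therefore
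\begin{align*}
q(u,z,w)&\lesssim Q\big(E,\ \min_if(z_i')>-c'\zeta\big)\lesssim Q^0\big(E,\ \min_if(z_i')>-c'\zeta\big)\\
&\lesssim Q^0\big(f>-c'\zeta-h\text{ on the whole path}\big).
\end{align*}
In the other direction,
\begin{align*}
Q^0\big(f>c'\zeta+h\text{ on the whole path}\big)&\lesssim Q^0\big(E,\ \min_if(z_i')>c'\zeta+h\big)\\
&\lesssim Q\big(E,\ \min_if(z_i')>c'\zeta+h\big)\lesssim q(u,z,w).
\end{align*}
Under the normalized measure $Q^0$, the process $f$ is a one-dimensional Brownian bridge with variance parameter $\n\cdot A\n=2+o(1)$. By the reflection principle, for every $l\in\R$,
$$
Q^0(f>l\text{ on the whole path})=\bar\gamma_u(w-z)\,\Phi\Big(\frac{2(f(z)-l)^+(f(w)-l)^+}{u\,\n\cdot A\n}\Big).
$$
Together with \eqref{e:Phi}, this proves the lemma. \qed

For the boundary layer, put $\kappa_x(dz)=q(\ell^2,x,z)\,dz$ and $m(x)=1\wedge(\delta(x)/\ell)$. Note that $m(x)(\delta(x)\vee\ell)=\delta(x)$.

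\begin{lemma}\label{l:layer}
For all $x\in D$ and $\lambda\ge0$,
\begin{equation}\label{e:k1}
\kappa_x\big(|z-x|\ge\lambda\ell\big)\le Cm(x)e^{-c\lambda}.
\end{equation}
For every fixed $c'\in\R$, uniformly in $x\in D$,
\begin{equation}\label{e:k2}
\int_{B(x,\Lambda\ell)}(\delta(z)+c'\zeta)^+\,\kappa_x(dz)=(1+o(1))\,\delta(x).
\end{equation}
\end{lemma}

\pf Since $\rho\le\ell$, the bound \eqref{e:k1} follows from Lemma \ref{l:surv} and \eqref{e:tail}. We have $\zeta m(x)\le\delta(x)/\Lambda$ and $\delta(z)\le\delta(x)+|z-x|$. So, by \eqref{e:k1}, it is enough to prove that $\int\delta\,d\kappa_x=(1+o(1))\delta(x)$.

Suppose that $\delta(x)>\Lambda\ell$. The variable $\delta(Y_{\ell^2}){\bf 1}_{\tau>\ell^2}$ differs from $\delta(x)$ by at most $Y^*_{\ell^2}$, and $\E Y^*_{\ell^2}\le C\ell\le C\delta(x)/\Lambda$. This settles the first case.

Now suppose that $\delta(x)\le\Lambda\ell$, and place the origin at a nearest boundary point. Let $B=B(0,3\Lambda\ell)$, which is contained in $B(0,\sqrt t)$ by \eqref{e:scales}. Take $h_\pm$ from Lemma \ref{l:bar} with $\beta=0$. Then $h_\pm=(1+o(1))\varrho_\pm^+$ on $B(0,3\sqrt t)$. In particular $h_\pm(x)=(1+o(1))\delta(x)$, and by \eqref{e:flat},
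$$
\delta\le(1+o(1))h_++C\zeta,\qquad h_-\le(1+o(1))(\delta+C\zeta)\qquad\text{on }B .
$$
Let $E$ be the event that $|Y_r-x|\ge2\Lambda\ell$ for some $r\le\ell^2$ with $r<\tau$. By Lemma \ref{l:surv}, $\P_x(E)\le Cm(x)e^{-c\Lambda}$.

On $\{\tau>\ell^2\}\setminus E$ the path stays in $D\cap B$, where $\sL_\rho h_+\le0$. Hence
$$
\int\delta\,d\kappa_x\le(1+o(1))h_+(x)+C\zeta m(x)+\E_x\big[\delta(Y_{\ell^2});\ \tau>\ell^2,\ E\big].
$$
By the Cauchy--Schwarz inequality and \eqref{e:k1}, the last term is at most $Ce^{-c\Lambda/2}m(x)(\delta(x)+\ell)=o(1)\delta(x)$. This gives the upper bound.

For the lower bound let $\sigma$ be the exit time from $\{\varrho_->0\}\cap B\subset D$. Since $\sL_\rho h_-\ge0$ on this set, $h_-(x)\le\E_xh_-(Y_{\sigma\wedge\ell^2})$. If $\sigma\le\ell^2$ and $h_-(Y_\sigma)>0$, then $Y_\sigma\in D\setminus B$. In that case $E$ occurs and $h_-(Y_\sigma)\le C\Lambda\ell$. If $\sigma>\ell^2$, then $\tau>\ell^2$. Thus
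$$
h_-(x)\le C\Lambda\ell\,m(x)e^{-c\Lambda}+(1+o(1))\int\delta\,d\kappa_x+C\zeta m(x).
$$
The first and last terms on the right are $o(1)\delta(x)$. \qed

\begin{prop}\label{p:gauss}
Uniformly for $t/K\le s\le t$ and $x,y\in D$ with $|x-y|\le Kr_t$,
$$
q(s,x,y)=(1+o(1))\,\bar\gamma_s(y-x)\,\Phi\big(\delta(x)\delta(y)/s\big).
$$
\end{prop}

\pf Write $P=\bar\gamma_s(y-x)\Phi(\delta(x)\delta(y)/s)$ and $u=s-2\ell^2$. By the semigroup property and duality,
\begin{equation}\label{e:ck}
q(s,x,y)=\iint q(u,z,w)\,\kappa_x(dz)\,\widehat\kappa_y(dw).
\end{equation}
We apply Lemma \ref{l:bulk} with $2K$ in place of $K$ and with $N=K^3+2$. We have $\bar\gamma_s(y-x)\ge c\eps^{K^3}t^{-d/2}$, and $m(x)m(y)\le\eps^{-1}(1\wedge(\delta(x)\delta(y)/t))$ by \eqref{e:scales}. Consequently
\begin{equation}\label{e:neg}
\eps^Nt^{-d/2}m(x)m(y)\le C\eps P .
\end{equation}
By \eqref{e:k1}, the additive errors in Lemma \ref{l:bulk} therefore contribute $o(1)P$ to \eqref{e:ck}.

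Consider first the set $V=B(x,\Lambda\ell)\times B(y,\Lambda\ell)$. On $V$ we have $\bar\gamma_u(w-z)=(1+o(1))\bar\gamma_s(y-x)$, because $\Lambda\ell r_t/t\to0$ and $\ell^2L/t\to0$. There are two cases.

\medskip\noindent
{\it Case 1}: $\delta(x)\wedge\delta(y)\ge\Lambda^{3/2}\ell$. On $V$ we have $\delta(z)\pm C\zeta=(1+o(1))\delta(x)$, and similarly for $w$. By \eqref{e:tail}, $V$ has mass $1-o(1)$. So the integral over $V$ is $(1+o(1))P$.

\medskip\noindent
{\it Case 2}: $\delta(x)\wedge\delta(y)<\Lambda^{3/2}\ell$. Then $\delta(x)\vee\delta(y)\le Cr_t$, and on $V$,
$$
(\delta(z)+C\zeta)(\delta(w)+C\zeta)/u\le C\Lambda^{3/2}\ell r_t/t=C\Lambda^{-1/2}.
$$
Thus, in Lemma \ref{l:bulk} and in $P$, the function $\Phi$ may be replaced by its argument at the cost of a factor $1+o(1)$. The double integral then factorizes. By \eqref{e:k2}, the integral over $V$ is again $(1+o(1))P$.

\medskip
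It remains to bound the integral over $V^c$. Put $\lambda=(|z-x|+|w-y|)/\ell$, so that $\lambda\ge\Lambda$ on $V^c$. By \eqref{e:k1}, the set $\{\lambda\ge\lambda_0\}$ has mass at most $Cm(x)m(y)e^{-c\lambda_0}$. Where $\lambda\ell\le r_t$, the main term in the upper bound of Lemma \ref{l:bulk} is at most
$$
C\bar\gamma_s(y-x)\,e^{C\lambda/\Lambda^2}\lambda^2\Big(1\wedge\frac{(\delta(x)\vee\ell)(\delta(y)\vee\ell)}t\Big).
$$
The last factor, multiplied by $m(x)m(y)$, is at most $1\wedge(\delta(x)\delta(y)/t)$. So this part contributes $o(1)P$. Where $\lambda\ell>r_t$, we have $\lambda>\Lambda^2L$, and we use $q(u,z,w)\le Ct^{-d/2}$. This part contributes at most $C\eps^{c\Lambda^2}t^{-d/2}m(x)m(y)$, which is $o(1)P$ by \eqref{e:neg}. \qed

\begin{cor}\label{c:surv}
Uniformly for $t/K\le s\le t$ and $x\in D$, $\ \P_x(\tau>s)=(1+o(1))\,\erf(\delta(x)/(2\sqrt s))$.
\end{cor}

\pf Fix a large $\lambda$. If $\delta(x)>\lambda\sqrt t$, both $\P_x(\tau>s)$ and the error function equal $1-O(e^{-c\lambda})$. Otherwise take $f$ as in \eqref{e:flat}, at a boundary point nearest to $x$. On $B(x,\lambda\sqrt t)$ we have $\delta=f^++o(1)\sqrt t$. Integrating Proposition \ref{p:gauss} over this ball and using \eqref{e:ktail} outside it, we get
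$$
\P_x(\tau>s)=\int_{\R^d}\bar\gamma_s(y-x)\,\Phi\big(\delta(x)f(y)^+/s\big)\,dy+\big(o(1)+O(e^{-c\lambda})\big)S_t(x).
$$
Since $\n\cdot A\n=2+o(1)$, the reflection principle and \eqref{e:Phi} show that the integral is $(1+o(1))\,\erf(\delta(x)/(2\sqrt s))$, which is comparable to $S_t(x)$. Let $t\to0$ and then $\lambda\to\infty$. \qed

\section{Estimate in the jump region}

We now restore the large jumps. They form a compound Poisson process independent of $Y$, with L\'evy measure $\nu_\rho={\bf 1}_{|z|>\rho}\,\nu$. Conditioning on their times and sizes gives
\begin{equation}\label{e:series}
p_D(t,x,y)=e^{-\mu t}\sum_{n\ge0}q_n(x,y),
\end{equation}
where $q_0=q(t,\cdot,\cdot)$ and
\begin{align*}
q_n(x,y)=\int_{\Sigma_n}ds\int&q(s_0,x,y_0)\,\nu_\rho(du_1)\,q(s_1,y_0+u_1,y_1)\cdots\\
&\cdots\nu_\rho(du_n)\,q(s_n,y_{n-1}+u_n,y)\,dy_0\cdots dy_{n-1}.
\end{align*}
Here $\Sigma_n=\{s_i>0,\ s_0+\dots+s_n=t\}$ and $ds=ds_0\cdots ds_{n-1}$. It is enough to have \eqref{e:series} for almost every $y$, since the resulting estimates extend to all $y$ by the continuity of $p_D$. We call the $n+1$ factors $q$ the {\it pieces} of the path. By \eqref{e:small}, $e^{-\mu t}=1-o(1)$. Since $S_s\le\sqrt{t/s}\,S_t$ for $s\le t$,
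\begin{equation}\label{e:simplex}
\int_{\Sigma_n}S_{s_0}(x)S_{s_n}(y)\,ds\le\pi t^nS_t(x)S_t(y),\qquad n\ge1 .
\end{equation}

\medskip\noindent
{\bf Proof of Theorem \ref{t:gen}:} Choose $a$ so that $1-3a>c_*/4$. For $n\ge1$, one of the pieces has duration at least $t/(n+1)$. Bound this piece by \eqref{e:sup}. Integrate the preceding pieces forward from $x$, and the subsequent ones backward from $y$ using duality. By Lemma \ref{l:surv}, or by \eqref{e:sup} if they are the long piece, the first and last pieces give the factors $S_{s_0}(x)$ and $S_{s_n}(y)$. Each jump gives a factor $\mu$. So by \eqref{e:simplex} and \eqref{e:small},
$$
\sum_{n\ge1}q_n(x,y)\le Ct^{-d/2}S_t(x)S_t(y)\sum_{n\ge1}n^{d/2}(t\mu)^n\le C\eps^{1-3a}t^{-d/2}S_t(x)S_t(y).
$$
If $|x-y|^2\le c_*tL$, then $\sG(t,x,y)\ge c\eps^{c_*/4}t^{-d/2}S_t(x)S_t(y)$ by \eqref{e:Phi}. Hence the sum above is $o(1)\sG$.

By \eqref{e:small}, $L\|A_t-A\|\to0$. So Proposition \ref{p:gauss} gives, for every fixed $K$,
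\begin{equation}\label{e:q0}
q_0(x,y)=(1+o(1))\,\sG(t,x,y)\qquad\text{for }|x-y|\le Kr_t .
\end{equation}
This proves the first assertion. Conditioning on the first large jump, we also have
$$
0\le\P_x(\tau_D>t)-e^{-\mu t}\P_x(\tau>t)\le\mu\int_0^t\P_x(\tau>s)\,ds\le Ct\mu S_t(x).
$$
The second assertion now follows from Corollary \ref{c:surv}. \qed

From now on we assume (J1). Then there is $M\ge1$ such that
\begin{equation}\label{e:M}
j(r')\le C\,j(r)\,(1\vee(r/r'))^M\qquad\text{for }r'>0,\ 0<r<R .
\end{equation}

\begin{lemma}\label{l:kappa}
Let $N_0=M+d+2$. For small $t$, $\ c\,\eps^{N_0}\le t^{1+d/2}j(\sqrt t)\le C\eps$.
\end{lemma}

\pf Put $\eta=t^{1+d/2}j(\sqrt t)$. The shell $\sqrt t/2<|z|<\sqrt t$ in \eqref{e:eps} gives $\eta\le C\eps$. For $\theta\ge1$, the shell $\sqrt t/\theta\le|z|\le\theta\sqrt t$ contributes at most $C\eta\theta^{M+d+1}$ to \eqref{e:eps}, by \eqref{e:M}. The rest of the integral is at most $C/\theta$. Also $\sqrt t\le C\eta^{1/(d+2)}$, because $j$ is non-increasing and positive near $0$. Taking $\theta=\eta^{-1/N_0}$, we get $\eps\le C\eta^{1/N_0}$. \qed

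\noindent
{\bf Proof of Theorem \ref{t:main}:} (i) and (ii). Put $r=|x-y|<R$ and $\lambda=r/\sqrt t$. By \eqref{e:simplex} and the monotonicity of the error function,
\begin{equation}\label{e:J}
\sJ(t,x,y)\asymp\Xi:=t\,j(r)\,S_t(x)S_t(y)\qquad\text{for }r>\sqrt t .
\end{equation}

Suppose first that $r\le r_t$. By Lemma \ref{l:kappa}, both $\sJ$ and the second term of \eqref{e:two} are at most $C\eps t^{-d/2}S_t(x)S_t(y)$. This is $o(1)\sG$. So (i) and (ii) follow in this range from Theorem \ref{t:gen} with $c_*=1$.

Now let $r>r_t$, that is, $\lambda>\sqrt L$. Put $c_2=(c_1/16)\wedge(1/5)$, with $c_1$ from \eqref{e:ktail}, and choose $a$ so small that
$$
a(M+3)<1\qquad\text{and}\qquad aM<c_2/2 .
$$
This is possible because $c_2$ does not depend on $a$. Put $H(\lambda)=\exp(-c_2\lambda(\lambda\wedge\eps^{-a}))$. For fixed $K\ge1$ and small $t$,
\begin{equation}\label{e:H}
H(\lambda)\le\eps^{c_2K^2/2}e^{-c_2\lambda/2}\qquad\text{for }\lambda\ge K\sqrt L .
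\end{equation}
We treat the terms of \eqref{e:series} in three steps.

\medskip\noindent
{\it Step 1: two or more large jumps.} Let $Z_0,\dots,Z_n$ be the lengths of the displacements of the pieces, and let $Z$ be their sum. If $u_i$ is the largest jump, then $r\le n|u_i|+Z$ and $|u_i|>\rho$. By \eqref{e:M},
$$
J(u_i)\le Cj(r)\,(n+Z/\rho)^M\le Cj(r)\,(n+2)^M\Big(n^M+\sum_{l=0}^n(Z_l/\rho)^M\Big).
$$
Insert this bound for the density of $u_i$. Then integrate forward from $x$ up to this jump, and backward from $y$ down to it. By \eqref{e:ktail}, the first piece has mass at most $CS_{s_0}(x)$ and $M$-th moment at most $CS_{s_0}(x)t^{M/2}$. The same holds for the last piece, with $S_{s_n}(y)$. Each of the other pieces has mass at most $1$ and $M$-th moment at most $Ct^{M/2}$. Summing over $i$ and using \eqref{e:simplex}, we obtain
$$
q_n(x,y)\le Cn^{2M+2}\eps^{-aM}(t\mu)^{n-1}\,\Xi .
$$
Hence $\sum_{n\ge2}q_n(x,y)\le C\eps^{1-3a-aM}\,\Xi=o(1)\Xi$.

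\medskip\noindent
{\it Step 2: one large jump.} We have
$$
q_1(x,y)=\int_0^t\iint q(s,x,z)\,J(w-z){\bf 1}_{|w-z|>\rho}\,\widehat q(t-s,y,w)\,dz\,dw\,ds .
$$
Let $Z=|z-x|+|w-y|$. By \eqref{e:ktail}, for every $\lambda'\ge0$,
\begin{equation}\label{e:Z}
\iint_{Z\ge\lambda'\sqrt t/2}q(s,x,z)\,\widehat q(t-s,y,w)\,dz\,dw\le CS_s(x)S_{t-s}(y)H(\lambda').
\end{equation}
On $\{Z\ge r/2\}$ we bound the jump density by $Cj(\rho)\le Cj(r)\lambda^M\eps^{-aM}$. By \eqref{e:Z}, \eqref{e:simplex} and \eqref{e:H} with $K=1$, this region contributes at most $C\eps^{c_2/2-aM}\Xi=o(1)\Xi$.

On $\{Z<r/2\}$ we have $\rho<r/2<|w-z|<3r/2$, so $J(w-z)\asymp j(r)$. By \eqref{e:Z}, the part where $Z>L^{1/4}\sqrt t$ contributes $o(1)\Xi$. On the remaining part $Z\le L^{-1/4}r$, so $J(w-z)=(1+o(1))J(y-x)$ if (J2) holds. Using \eqref{e:Z} once more, we conclude that
$$
q_1(x,y)=\vartheta\,J(y-x)\int_0^t\P_x(\tau>s)\,\widehat\P_y(\tau>t-s)\,ds+o(1)\Xi,
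$$
where $\vartheta\asymp1$ in general and $\vartheta=1+o(1)$ under (J2).

For $t/K\le s\le t-t/K$, Corollary \ref{c:surv} applies to both probabilities. The other values of $s$ contribute at most $CK^{-1/2}tS_t(x)S_t(y)$ to this integral and to the one defining $\sJ$, with $C$ independent of $K$. Letting $t\to0$ and then $K\to\infty$, we get $q_1=(\vartheta+o(1))\sJ$.

\medskip\noindent
{\it Step 3: no large jump.} Write $q_0(x,y)=\int q(t/2,x,z)q(t/2,z,y)dz$. Every $z$ is at distance at least $r/2$ from $x$ or from $y$. Apply \eqref{e:ktail} to that factor and \eqref{e:sup} to the other. Estimating $\sG$ by \eqref{e:Phi}, we obtain
$$
q_0(x,y)+\sG(t,x,y)\le Ct^{-d/2}S_t(x)S_t(y)\,\lambda H(\lambda).
$$
On the other hand, $tj(r)\ge c\eps^{N_0}\lambda^{-M}t^{-d/2}$ by \eqref{e:M} and Lemma \ref{l:kappa}. Fix $K$ with $c_2K^2/2>N_0$. Then \eqref{e:H} gives
\begin{equation}\label{e:far}
q_0(x,y)+\sG(t,x,y)=o(1)\Xi\qquad\text{for }r\ge Kr_t .
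\end{equation}
For $r\le Kr_t$ we have \eqref{e:q0}. In both cases $q_0=(1+o(1))\sG+o(1)\Xi$.

\medskip
The three steps and \eqref{e:J} show that $p_D=(1+o(1))\sG+(\vartheta+o(1))\sJ$ for $r>r_t$. This proves (i) and (ii).

\medskip
(iii) Since $D$ is bounded, the right side of \eqref{e:two} is comparable to $\delta(x)\delta(y)$ when $t$ lies in a compact subset of $(0,\infty)$. In particular $p_D(t_0,x,y)\asymp\delta(x)\delta(y)$.

Let $P^D_t$ be the killed semigroup. By Jentzsch's theorem \cite[Theorem V.6.6]{Sc}, the spectral radius of the Hilbert--Schmidt operator $P^D_{t_0}$ is a simple eigenvalue with a positive eigenfunction $\phi_1$. The eigenvalue equation gives $\phi_1\asymp\delta$. Since every $P_s^D$ commutes with $P^D_{t_0}$, we have $P_s^D\phi_1=e^{-\lambda_1s}\phi_1$ for all $s$. Moreover $\lambda_1>0$, because $P_s^D1\le|D|(4\pi s)^{-d/2}$. For $t>t_0$,
$$
p_D(t,x,y)=\int_Dp_D(t-t_0,x,z)\,p_D(t_0,z,y)\,dz\asymp\delta(y)\,P^D_{t-t_0}\phi_1(x)\asymp e^{-\lambda_1t}\delta(x)\delta(y).
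$$
Together with (ii), this proves (iii). \qed

\noindent
{\bf Proof of Corollary \ref{c:fac}:} Apply \eqref{e:two} to $D$ and to $\R^d$. The lower bound follows from \eqref{e:Phi}. For $|x-y|\le Kr_t$, \eqref{e:Phi} bounds the ratio by $C\sqrt L$. For $|x-y|>Kr_t$, the ratio is bounded, by \eqref{e:far}.

Finally let $z_0\in\partial D$, $x=z_0+(t/r_t)\n$ and $y=x+r_t\n$. By \eqref{e:flat}, $\delta(x)\asymp t/r_t$ and $\delta(y)\asymp r_t$. Theorem \ref{t:gen} gives $p_D(t,x,y)\asymp p(t,x,y)$, while $S_t(x)S_t(y)\asymp L^{-1/2}$. \qed

\begin{remark}\label{r:cov}\rm
If $L\|A_t-2I\|\to0$, then $\gamma_t(v)=(1+o(1))(4\pi t)^{-d/2}e^{-|v|^2/4t}$ for $|v|\le Kr_t$. For larger $|v|$ both Gaussian terms are negligible, as in \eqref{e:far}. So the heat kernel of $\Delta$ may then be used in Theorem \ref{t:main}. This is the case when $j(r)\le Cr^{-d-\alpha}$ near $0$ with $\alpha<2$.

In general the renormalization is necessary. Let $J$ be radial, satisfy (J1), and equal
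$$
|z|^{-d-2}\big(\log(1/|z|)\big)^{-1}\big(\log\log(1/|z|)\big)^{-3/2}
$$
near $0$. By Lemma \ref{l:kappa}, $L\asymp\log\log(1/t)$. Also $A_t=(2+\sigma_t)I$ with $\sigma_t\asymp L^{-1/2}$. At $|v|=r_t$, the density $\gamma_t(v)$ exceeds $(4\pi t)^{-d/2}e^{-|v|^2/4t}$ by a factor of at least $ce^{c\sqrt L}$, and the jump term is negligible compared with both.
\end{remark}

\section{Green function estimates}

{\bf Proof of Corollary \ref{c:green}:} Let $r=|x-y|$ and $p^0(t,r)=(4\pi t)^{-d/2}e^{-r^2/4t}$. A direct computation gives
$$
g_D(x,y)=\int_0^\infty p^0(t,r)\,\Phi\Big(\frac{\delta(x)\delta(y)}t\Big)dt\ \ge\ c\,r^{2-d}\Big(1\wedge\frac{\delta(x)\delta(y)}{r^2}\Big).
$$
Since $\delta$ is bounded, the explicit form of $g_D$ shows that $\delta(x)\delta(y)/g_D(x,y)\to0$ uniformly as $r\to0$.

Fix $\theta\in(0,1)$. By Theorem \ref{t:main}(i), there is $t_1>0$ such that, for $t\le t_1$,
$$
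1-\theta\le\frac{p_D}{\sG+\sJ}\le1+\theta\qquad\text{and}\qquad2I\le A_t\le2(1+\theta)I .
$$
By Theorem \ref{t:main}(iii), the times $t>t_1$ contribute at most $C(t_1)\delta(x)\delta(y)$ to $G_D(x,y)$. The same is true of the integral for $g_D(x,y)$. So these times are negligible as $r\to0$.

By \eqref{e:J} and Lemma \ref{l:kappa}, for small $r$,
$$
\int_0^{t_1}\sJ(t,x,y)\,dt\le Cj(r)\int_0^{r^2}t\,S_t(x)S_t(y)\,dt\le Cr^4j(r)S_{r^2}(x)S_{r^2}(y)\le C\eps(r^2)\,g_D(x,y),
$$
which is also negligible. Finally, for $t\le t_1$,
$$
(1+\theta)^{-d/2}p^0(t,r)\le\gamma_t(y-x)\le(1+\theta)^{d/2}p^0((1+\theta)t,r),
$$
and by \eqref{e:Phi} and a change of variables,
$$
\int_0^\infty p^0((1+\theta)t,r)\,\Phi\Big(\frac{\delta(x)\delta(y)}t\Big)dt\le g_D(x,y).
$$
Therefore, as $r\to0$, all limit points of $G_D/g_D$ lie between $(1-\theta)(1+\theta)^{-d/2}$ and $(1+\theta)^{1+d/2}$. Since $\theta$ is arbitrary, the corollary follows. \qed

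\end{document}
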